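\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newenvironment{proofclaim}{\noindent\emph{Proof.}}{\hfill$\blacklozenge$\par\medskip}

\title{One matching and six induced matchings in\\ subcubic graphs that are bipartite or have large girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $(1,2^k)$-packing edge-coloring partitions the edges of a graph into one matching and $k$ induced matchings.
Hocquard, Lajou, and Lu\v{z}ar gave the bound $k=7$ for subcubic graphs of class~I and conjectured that $k=6$ suffices.
They singled out bipartite graphs as a case of special interest.
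We prove their conjecture for all bipartite subcubic graphs.
The bound is tight, and the matching can be any prescribed matching that covers the vertices of degree~$3$.
We also prove that $k=6$ suffices for subcubic graphs of either class that have girth at least $363$,
or have a $2$-factor with all cycle lengths divisible by~$3$, and for almost all cubic graphs.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Graphs in this paper are finite and simple. A graph is \textit{subcubic} if its maximum degree is at most~$3$,
and a graph is in \textit{class~I} if its chromatic index equals its maximum degree.
The distance between two edges is measured in the line graph,
so an \textit{induced matching} is a set of edges at pairwise distance at least~$3$.
A \textit{$(1^j,2^k)$-packing edge-coloring} is a partition of the edge set into $j$ matchings and $k$ induced matchings, some of which may be empty.
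Proper edge-colorings are the case $k=0$, and strong edge-colorings are the case $j=0$.
In the latter case, ten colors suffice for every subcubic graph~\cite{And92,HQT93}.

The intermediate cases were studied by Gastineau and Togni~\cite{GT19} and then by Hocquard, Lajou, and Lu\v{z}ar~\cite{HLL}.
The main theorem of~\cite{HLL} provides $(1^2,2^5)$- and $(1,2^8)$-packing edge-colorings of all subcubic graphs,
and $(1^2,2^4)$- and $(1,2^7)$-packing edge-colorings of those in class~I.
The class~I bounds have since been extended to class~II.
Liu, Santana, and Short~\cite{LSS} proved that every subcubic multigraph has a $(1,2^7)$-packing edge-coloring,
and Liu and Yu~\cite{LY} proved that every connected subcubic graph on more than $70$ vertices has a $(1^2,2^4)$-packing edge-coloring.
Neither result lowers the bounds in class~I, where one more color is expected to be saved.
For one matching, the conjecture is the following.

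\begin{conjecture}[Hocquard, Lajou \& Lu\v{z}ar~\cite{HLL}]
\label{conj:main}
The edges of every subcubic graph of class~I can be partitioned into one matching and six induced matchings.
\end{conjecture}

The bipartite case is proposed separately in~\cite[Section~6.2]{HLL}.
Fewer than seven induced matchings are known to suffice for subcubic graphs that are outerplanar~\cite{LLL},
have maximum average degree below $12/5$~\cite{KLX}, or are claw-free (see the overview in~\cite{KLX}).
To our knowledge, seven has remained the best bound both for bipartite cubic graphs and for cubic graphs of arbitrarily large girth.
We reach the conjectured bound in both classes.

\begin{theorem}
\label{thm:main}
A subcubic graph $G$ admits a $(1,2^6)$-packing edge-coloring in each of the following cases:
\begin{itemize}
\item[$(a)$] $G$ is bipartite;
\item[$(b)$] $G$ has girth at least $363$;
\item[$(c)$] $G$ has a $2$-factor in which every cycle has length divisible by $3$.
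\end{itemize}
\end{theorem}

The bound in $(a)$ is best possible: $K_{3,3}$ has nine edges, its matchings have at most three edges, and its induced matchings have at most one.
The cases $(b)$ and $(c)$ do not require $G$ to be in class~I.
Their proof also shows that almost all cubic graphs admit such a coloring (Corollary~\ref{cor:random}).
We do not settle Conjecture~\ref{conj:main} in full.

Section~\ref{sec:prel} collects the notation and the cited tools.
In Section~\ref{sec:bip}, we prove a stronger form of the case $(a)$ in which the matching is prescribed.
Section~\ref{sec:girth} treats the cases $(b)$ and $(c)$ by a different method, and Section~\ref{sec:conc} discusses what remains open.

\section{Preliminaries}
\label{sec:prel}

As in~\cite{HLL}, the color of the matching is $0$, and the colors of the induced matchings are called \textit{$2$-colors}.
A matching $M$ of a subcubic graph $G$ is \textit{full} if it covers every vertex of degree~$3$.
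Given a full matching $M$, we write $F=G-M$; the components of $F$ are paths and cycles.
If $M$ covers a vertex $v$, then the vertex matched to $v$ is its \textit{partner}, denoted $v'$.

An \textit{independent transversal} of a partition of the vertex set of a graph is an independent set with exactly one vertex in each part.
We use two sufficient conditions for its existence.

\begin{theorem}[Haxell~\cite{Hax01}]
\label{thm:haxell}
In a graph of maximum degree at most $d$, where $d\ge1$, every vertex partition into parts of size at least $2d$ has an independent transversal.
\end{theorem}

\begin{theorem}[Aharoni, Holzman, Howard \& Spr\"ussel~\cite{AHHS}]
\label{thm:ahhs}
In a graph of maximum degree at most $2$ with no cycle of length congruent to $1$ modulo $3$,
every vertex partition into parts of size at least $3$ has an independent transversal.
\end{theorem}

We also need a classical strengthening of Petersen's theorem.

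\begin{theorem}[Sch\"onberger~\cite{Sch34}]
\label{thm:pm}
Every edge of a bridgeless cubic multigraph belongs to a perfect matching.
\end{theorem}

An \textit{in-tree} is a tree whose arcs are all directed towards a root.
In a strongly connected digraph, every in-tree extends to a spanning in-tree with the same root.

\section{Proof of the case $(a)$ of Theorem~\ref{thm:main}}
\label{sec:bip}

By K\"onig's theorem, a bipartite subcubic graph has a proper $3$-edge-coloring, and each color class of such a coloring is a full matching.
It therefore suffices to prove the following.

\begin{theorem}
\label{thm:bip}
Let $M$ be a full matching of a bipartite subcubic graph $G$.
Then $E(G)\setminus M$ can be partitioned into six induced matchings of $G$.
\end{theorem}

We divide the edges of $F$ into two parts so that every vertex on one side of $G$ has one edge in each part, and we use three colors on each part.
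Decompositions of this kind were used for strong edge-coloring by Bensmail, Lagoutte, and Valicov~\cite{BLV} and by Huang, Yu, and Zhou~\cite{HYZ}.
Here the edges of $M$ are fixed, and we choose the division along a spanning in-tree.

\begin{proof}
We first reduce to cubic graphs. Take two copies of $(G,M)$ and join each uncovered vertex to its copy by a new matching edge.
Then, twice, take two copies of the current graph and join each vertex of degree less than $3$ to its copy by a new non-matching edge.
The result is a bipartite cubic graph containing $G$, with a perfect matching that meets $E(G)$ in $M$.
Hence we may assume that $G$ is connected and cubic. Let $U$ and $W$ be its sides.

We write a cycle of $F$ as $u_0w_0u_1w_1\dots u_{k-1}w_{k-1}$, with $u_i\in U$, $w_i\in W$, and indices modulo~$k$.
A \textit{splitting} colors the edges of $F$ red and blue so that every vertex of $W$ is incident with both colors,
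and every cycle of $F$ has at most one vertex of $U$ incident with both colors.
Such a vertex of $U$ is \textit{mixed}. The other vertices of $U$ are \textit{red} or \textit{blue}, according to the color of their edges.

If $k$ is even, then the vertices $u_i$ are alternately red and blue.
If $k$ is odd, then there is a mixed vertex, and we may choose it freely. If it is $u_0$, then $u_1,\dots,u_{k-1}$ alternate in color.
On any cycle, the two colors may be interchanged.

Suppose that $u_0$ is mixed and $u_1$ is red, so that $u_{-1}$ is blue.
We call $(w_{-1},w_0,w_1)$ the \textit{red triple} of the cycle, and its first vertex $w_{-1}$ the \textit{red head}.
Symmetrically, $(w_0,w_{-1},w_{-2})$ is the \textit{blue triple} and $w_0$ is the \textit{blue head}.

For $w\in W$, let $r(w)$ be the other end of the red edge at $w$.
Let $R$ be the graph on $W$ in which two vertices are adjacent if their red edges are at distance at most $2$ in $G$.
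As $G$ is bipartite, distinct vertices $w$ and $z$ are adjacent in $R$ exactly when $zr(w)\in E(G)$ or $wr(z)\in E(G)$.
A \textit{red core} is a non-empty set $Q\subseteq W$ such that $R[Q]$ has minimum degree at least $3$. Blue cores are defined analogously.
If there is no red core, then $R$ is $2$-degenerate, so the red edges can be partitioned into three induced matchings.
Thus it is enough to find a splitting with no core of either color.

Given a red core $Q$, let $m(u)=|\{w\in Q: r(w)=u\}|$ for $u\in U$.
Call a cycle of $F$ \textit{active} if it has a mixed vertex and its red head lies in $Q$.
The first two claims are stated for red and hold equally for blue.

\begin{claim}
\label{cl:core}
For every red core $Q$ and every $u\in U$, the following hold.
\begin{itemize}
\item[$(1)$] If $m(u)\ge1$, then $u'\in Q$.
\item[$(2)$] If $m(u)=2$, then $u=r(x)=r(y)$ for a red triple $(s,x,y)$ contained in $Q$.
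\item[$(3)$] If $m(u)=1$, then $u'$ lies in the red triple of an active cycle.
\item[$(4)$] If $(s,x,y)$ is a red triple and $s\in Q$, then $s'$ is not blue and $s'\ne r(x)$.
\end{itemize}
\end{claim}

\begin{proofclaim}
Let $L$ be the graph on $W$ that joins the two $F$-neighbors of each red or mixed vertex.
Each red triple $(s,x,y)$ forms a path component $sxy$ of $L$, with $r(x)=r(y)$.
Every other component of $L$ is a single edge $xy$ with $r(x)=r(y)$.
A neighbor $z$ of $w$ in $R$ is a neighbor of $w$ in $L$, or equals $r(w)'$, or satisfies $r(z)=w'$. Therefore
\begin{equation}
\label{eq:deg}
3\le d_{R[Q]}(w)\le d_{L[Q]}(w)+1+m(w')\qquad\text{for every } w\in Q.
\end{equation}
Let $X$ be the set of middle vertices of the red triples contained in $Q$, and let $p$ be the number of vertices $v\in U$ with $m(v)=2$.
The vertices $r(x)$ with $x\in X$ are distinct and satisfy $m(r(x))=2$, so $p\ge|X|$.
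For $w\in Q\setminus X$ we have $d_{L[Q]}(w)\le1$, and hence $w'\in r(Q)$ by~\eqref{eq:deg}. It follows that
\[
|Q|-|X|\le|r(Q)|=|Q|-p\le|Q|-|X|.
\]
Thus $p=|X|$, and $w\mapsto w'$ is a bijection from $Q\setminus X$ onto $r(Q)$.
This proves $(1)$ and $(2)$, and shows that $m(x')=0$ for every $x\in X$.

If $m(u)=1$, then $(1)$ and~\eqref{eq:deg} show that $u'$ is an end of an edge of $L[Q]$.
Either this edge joins the first two vertices of a red triple, or its ends have the same red neighbor and $(2)$ applies to that neighbor.
In both cases $(3)$ follows.

For $(4)$, note that $s\notin X$, so $m(s')\ge1$ and $s'$ is not blue.
Suppose that $s'=r(x)$. The only neighbors of $s$ in $R$ are then $x$, $y$, and $r(s)'$, so $x,y\in Q$ and $x\in X$.
Since $m(x')=0$ and $r(x)'=s$, the only neighbors of $x$ in $R[Q]$ are $s$ and $y$, a contradiction.
\end{proofclaim}

Let $D$ be the digraph whose vertices are the cycles of $F$ and which has, for each $u\in U$,
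an arc $uu'$ from the cycle containing $u$ to the cycle containing $u'$. Loops and parallel arcs are allowed.
The digraph $D$ is connected and each of its vertices has equal in-degree and out-degree, so $D$ is strongly connected.

Let $T$ be a spanning in-tree of $D$. A splitting \textit{follows $T$} if $uu'$ is an arc of $T$ for every mixed vertex $u$ outside the root.
Such splittings exist for every $T$. We are still free to choose the mixed vertex of the root, if it needs one, and to interchange the colors on any cycle.

\begin{claim}
\label{cl:root}
If a splitting follows $T$, then the root of $T$ is active for every red core.
\end{claim}

\begin{proofclaim}
A core is non-empty, so some cycle is active by Claim~\ref{cl:core}$(2)$ and $(3)$.
The mixed vertex $u$ of an active cycle satisfies $m(u)=1$, so the cycle containing $u'$ is active by Claim~\ref{cl:core}$(3)$.
Following the arcs of $T$, we reach the root.
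\end{proofclaim}

A cycle of length divisible by $4$ has no mixed vertex and is never active.
Taking it as the root proves the theorem for every connected bipartite cubic graph in which $F$ has such a cycle.
From now on, we suppose that $(G,M)$ is a counterexample. In particular, every cycle of $F$ has length congruent to $2$ modulo $4$.

\begin{claim}
\label{cl:cut}
$D$ remains strongly connected after the deletion of any one arc.
\end{claim}

\begin{proofclaim}
Otherwise some set of cycles is left by exactly one arc, and hence entered by exactly one arc.
So $G$ consists of two connected graphs $G_1$ and $G_2$ joined by two edges $p_1q_2,p_2q_1\in M$, where $p_i\in U$ and $q_i\in W$ lie in $G_i$.
Take a cube together with the perfect matching between two opposite faces.
Delete one edge of this matching, and join its ends to $p_i$ and $q_i$, respectively, by matching edges.
This extends $G_i$ to a connected bipartite cubic graph whose $2$-factor contains a $4$-cycle.
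Hence $E(G_i)\setminus M$ can be partitioned into six induced matchings of $G_i$.

Name the colors in $G_1$ so that $q_1$ is incident with $1$ and $2$, and $p_1$ only with colors in $\{1,2,3,4\}$.
Name the colors in $G_2$ so that $q_2$ is incident with $5$ and $6$, and $p_2$ only with colors in $\{3,4,5,6\}$.
Together, these colorings give the required partition for $G$, a contradiction.
\end{proofclaim}

A \textit{circuit} is a directed cycle of $D$, possibly a loop.
If a circuit passes through a cycle $C$ of $F$, then it enters $C$ at a vertex of $W$ and leaves it at a vertex of $U$.
The distance between these two vertices along $C$ is the \textit{span} of the circuit at $C$. It is odd, and it is at least $3$ for a loop.

\begin{claim}
\label{cl:span}
At a cycle of $F$ of length at least $10$, every circuit passing through it has span $1$.
\end{claim}

\begin{proofclaim}
Suppose that a circuit $Z$ has span at least $3$ at $C=u_0w_0\dots u_{k-1}w_{k-1}$, where $k\ge5$ is odd.
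Let $Z$ leave $C$ at $u_0$ and enter it at $w$.
Extend $Z-u_0u_0'$ to a spanning in-tree $T$ with root $C$, and take a splitting that follows $T$ and has $u_0$ mixed.
Then $Z$ leaves each of its cycles at the mixed vertex.
If there is a core, then $C$ is active by Claim~\ref{cl:root}.
Applying Claim~\ref{cl:core}$(3)$ successively along $Z$ shows that $w$ lies in the triple of $C$ that has the color of the core.

If the span is at least $5$, then $w$ lies in neither triple. So there is no core, a contradiction.
Hence the span is $3$, and by symmetry $w=w_1$.
As $k\ge5$, we have $w_1\notin\{w_0,w_{-1},w_{-2}\}$, so any core has the color of $u_1$ and contains $s=w_{-1}$.
We consider the position of $s'$.

Suppose first that $s'$ is not on $C$. The arc $s's$ is not in $Z$, so by Claim~\ref{cl:cut} we can choose $T$ to avoid it.
Then $s'$ is not mixed, and we interchange colors so that $s'$ is blue and $u_1$ is red.
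By Claim~\ref{cl:core}$(4)$ there is no core, a contradiction.

Thus $s's$ is a loop of $D$. Its span is $3$ by the argument above, so $s'\in\{u_1,u_{-2}\}$.
If $s'=u_1$, then Claim~\ref{cl:core}$(4)$ again shows that there is no core. Hence $u_{-2}'=w_{-1}$.
This loop has the same form as $Z$, with all indices decreased by $2$.
Repeating the argument and using that $k$ is odd, we obtain $u_i'=w_{i+1}$ for every $i$. In particular, $F=C$.

If $k=5$, then opposite edges of the $10$-cycle $C$ are at distance at least $3$ in $G$,
because every chord joins vertices at distance $3$ along $C$. So five induced matchings suffice, a contradiction.
Let $k\ge7$, and take the splitting with $u_0$ mixed and $u_1$ red. It must have a core $Q$, which is red and contains $w_{-1}$.
By Claim~\ref{cl:core}$(1)$, we get $w_1=u_0'\in Q$ and then $w_2=u_1'\in Q$.
As $r(w_2)=u_3$, Claim~\ref{cl:core}$(2)$ gives $m(u_3)=1$.
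By Claim~\ref{cl:core}$(3)$, the vertex $w_4=u_3'$ belongs to $\{w_{-1},w_0,w_1\}$, which is impossible for $k\ge7$.
\end{proofclaim}

By Claim~\ref{cl:span}, only the $6$-cycles of $F$ can have chords.
If $F$ were a single cycle, it would therefore have just six edges, and $G$ would not be a counterexample.
So $D$ has at least two vertices.

Take a spanning in-tree of $D$ with root $C_0$, and let $C\ne C_0$ be a leaf of it.
In $D-C$, every vertex can reach $C_0$, and $C_0$ can reach some vertex $C_1$ that has an arc to $C$.
Hence $D-C$ has a spanning in-tree with root $C_1$.
Adding an arc from $C_1$ to $C$ gives a spanning in-tree $T$ of $D$ in which exactly one arc enters the root $C$.

Since $C$ has at least three vertices in $W$, we can label it so that this arc enters neither $w_{-1}$ nor $w_0$.
Consider the splittings that follow $T$ and have $u_0$ mixed.
The two heads of $C$ are $w_{-1}$ and $w_0$, and their partners are not mixed.
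If the head $s$ of a triple $(s,x,y)$ of $C$, say the red one, has its partner on $C$, then $C$ is a $6$-cycle and $s'=r(x)$.
So, by Claims~\ref{cl:core}$(4)$ and~\ref{cl:root}, there is no core provided that
\begin{quote}
the partner of the red head of $C$ is blue or lies on $C$, and\\
the partner of the blue head of $C$ is red or lies on $C$.
\end{quote}
We can achieve this by interchanging colors on individual cycles,
unless $w_{-1}'$ and $w_0'$ lie on the same cycle $C^*\ne C$ and have the same color.

In this remaining case $C^*$ has length at least $10$, since a $6$-cycle has only one vertex of each color.
Take a directed path of $D$ from $C$ to $C^*$, and let it enter $C^*$ at $w$.
Each of the arcs $w_{-1}'w_{-1}$ and $w_0'w_0$ completes this path to a circuit.
By Claim~\ref{cl:span}, the vertices $w_{-1}'$ and $w_0'$ are the two neighbors of $w$ in $F$.
They cannot have the same color, as $w$ is incident with both colors. This contradiction proves the theorem.
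\end{proof}

\section{Proofs of the cases $(b)$ and $(c)$ of Theorem~\ref{thm:main}}
\label{sec:girth}

We now arrange the six $2$-colors in three pairs and assign the pairs periodically along $F$.
Most conflicts then form paths and cycles, and we correct their parities by local changes of the matching.
The first part of this section develops this procedure, and the second part applies it.

\subsection{Auxiliary results}

We begin by removing bridges. Permuting colors across a bridge is also used in~\cite{HLL,LSS}.

\begin{lemma}
\label{lem:bridge}
Let $G$ be a subcubic graph. If every component left after deleting all bridges of $G$ admits a $(1,2^6)$-packing edge-coloring, then so does $G$.
\end{lemma}

\begin{proof}
Let $B$ be such a component, and let $B^+$ be $B$ together with its incident bridges.
We first color $B^+$ so that every bridge has a $2$-color. This is trivial if $B$ is a single vertex.
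Otherwise $B$ has minimum degree at least $2$, and we may assume that the edges colored $0$ form a maximal matching of $B$.
Consider a bridge at a vertex $v$ of $B$, and let $x$ and $y$ be the neighbors of $v$ in $B$.
Every other edge of $B^+$ within distance $2$ of the bridge is incident with $x$ or $y$.
There are at most six such edges, and by maximality one of them is colored $0$.
So the bridges can be given $2$-colors greedily.

We combine these colorings one at a time, along the forest formed by the components and the bridges.
When a new component is attached by a bridge $uv$, with $v$ in the new component,
we permute its $2$-colors so that the two colors of $uv$ agree and the other $2$-colors at $v$ do not appear at $u$.
This requires at most five $2$-colors and creates no conflict.
\end{proof}

\begin{lemma}
\label{lem:full}
Every connected bridgeless subcubic graph has a full matching.
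\end{lemma}

\begin{proof}
We may assume that all degrees are $2$ or $3$. If no vertex has degree $2$, apply Theorem~\ref{thm:pm}.
If exactly one does, suppress it and take a perfect matching containing an edge adjacent to the new edge.
If at least two do, take two copies of the graph and join each vertex of degree $2$ to its copy.
The resulting cubic graph is bridgeless, and we restrict one of its perfect matchings to the first copy.
\end{proof}

Let $M$ be a full matching of a subcubic graph $G$ such that $F$ has no $4$-cycle.
We give every edge of $F$ a \textit{type} $a$, $b$, or $c$. The two $2$-colors of type $t$ are $t_0$ and $t_1$, with indices modulo $2$.
Along a path of $F$, the types are $a,b,c,a,b,c,\dots$.
Around a cycle of length $n$, they form the word
\[
(abc)^m \ \text{ if } n=3m,\qquad
abcb(abc)^{m-1} \ \text{ if } n=3m+1,\qquad
ab(abc)^m \ \text{ if } n=3m+2,
\]
where the starting point is arbitrary and the letters may be permuted cyclically.
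In the last two cases, the subpath corresponding to $bcbab$ or $abab$, respectively, is the \textit{window} of the cycle.
Adjacent edges have distinct types. Three consecutive edges have three distinct types unless they all lie in a window.

For a type $t$, let $V_t$ be the set of ends of the edges of type $t$.
Each component of $F[V_t]$ is either a single edge of type $t$, which we call \textit{free},
or a path with three or five edges inside a window, which we call a \textit{knot of type $t$}.
The two ends of a knot are its \textit{outer} vertices, and the others are its \textit{inner} vertices.
In each knot of type $t$, we color the edges of type $t$ alternately with $t_0$ and $t_1$.
When a type $t$ is under consideration, the \textit{color of a vertex} of $V_t$ is the color of its edge of type $t$.
A choice of types and knot colors as above is a \textit{precoloring}.

A \textit{$j$-link} is a path with $2j+1$ edges that belong alternately to $M$ and $F$, starting and ending in~$M$.
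A $j$-link is an \textit{obstacle} if, for some type $t$ and some index $i$,
\begin{itemize}
\item its ends lie in knots of type $t$ and have colors $t_i$ and $t_{i+j}$; and
\item $j\le2+h$, where $h\in\{0,1,2\}$ is the number of its ends that are inner vertices of these knots.
\end{itemize}

\begin{lemma}
\label{lem:switch}
If some precoloring has no obstacle, then $G$ admits a $(1,2^6)$-packing edge-coloring.
\end{lemma}

\begin{proof}
For each type $t$, let $G_t=G[V_t]$. We use $t_0$ and $t_1$ only on edges of $G_t$.
Since $G_t$ is an induced subgraph, it suffices to check these two colors within $G_t$.

The free edges of type $t$ and the edges of $M\cap E(G_t)$ form vertex-disjoint alternating paths and cycles, which we call \textit{threads}.
Every edge of $G_t$ lies in a knot or in a thread, and a thread can meet the knots of type $t$ only at its ends.
A thread is \textit{good} if its free edges can be colored with $t_0$ and $t_1$ so that each of its $M$-edges joins vertices of distinct colors.
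Otherwise it is \textit{bad}. We color all good threads in this way.

A free edge $uv$ of a bad thread is \textit{eligible} if neither $u'$ nor $v'$ is an inner vertex of a knot of type~$t$.
We show that each bad thread has at least three eligible edges. Since colors must alternate along a thread, there are two kinds of bad threads.
The first is a cycle with an odd number of free edges. It has at least three free edges, and all are eligible.
The second is a $j$-link whose ends lie in knots and have colors $t_i$ and $t_{i+j}$.
It is not an obstacle, so $j\ge3+h$, and at least $j-h\ge3$ of its free edges are eligible.

Consider the subgraph of the line graph of $F$ induced by the eligible edges of all three types.
It has maximum degree at most $2$. Every window contains an edge that is not free, so every cycle of this subgraph has length divisible by $3$.
By Theorem~\ref{thm:ahhs}, we can select one eligible edge from each bad thread so that the selected edges form a matching.

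Let $uv$ be the selected edge of a bad thread of type $t$.
Color the other free edges of the thread so that each of its $M$-edges other than $uu'$ and $vv'$ joins vertices of distinct colors.
The vertices $u'$ and $v'$ then have distinct colors, for otherwise $uv$ could take the other color of type $t$ and the thread would be good.
We now
\[
\text{color $uv$ with $0$,\qquad $uu'$ with the color of $v'$,\qquad and $vv'$ with the color of $u'$.}
\]
We do this for every bad thread. If an edge of $M$ is offered colors of two different types, it takes either one.
All remaining edges of $M$ are colored $0$.

The edges colored $0$ form a matching, since the selected edges form a matching and every edge of $M$ that meets one of them has a $2$-color.
No two edges of $F$ with the same $2$-color are at distance at most $2$, by the way the knots and threads were colored.

It remains to check an edge $uu'$ colored as above. Let $u'p$ be the edge of type $t$ at $u'$.
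The vertices $u$, $v$, and $u'$ have degree $2$ in $G_t$.
So the other edges of $G_t$ within distance $2$ of $uu'$ are $uv$, $vv'$, $u'p$, and possibly $pp'$ and an edge of $F$ at $p$ whose type is not $t$.
Neither $uv$ nor the last of these edges has a color of type $t$.
The color of type $t$ offered to $vv'$ and $u'p$ is the color of $u'$, which differs from that of $uu'$.

Finally, $pp'$ has no color of type $t$.
Indeed, if $u'p$ lies in a knot, then $p$ is inner, so $pp'$ meets no eligible edge of type $t$.
If $u'p$ is free and $pp'\in E(G_t)$, then $pp'$ lies in the thread of $uv$, and it could have a color of type $t$ only if $p=v'$.
This is impossible, as $p$ has the color of $u'$.
\end{proof}

\subsection{Proof}

Both remaining cases follow from the next statement.

\begin{theorem}
\label{thm:long}
Let $M$ be a full matching of a subcubic graph $G$.
Suppose that every cycle of $G-M$ whose length is not divisible by $3$ has length at least $363$
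and shares no vertex with a cycle of $G$ of length at most $14$.
Then $G$ admits a $(1,2^6)$-packing edge-coloring.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:switch}, it suffices to find a precoloring with no obstacle.
An obstacle has at most nine edges and a window has at most five.
If both ends of an obstacle were in the same window, then the union of the two paths would contain a cycle of length at most $14$ meeting the window.
Hence we only need to avoid obstacles between different cycles of $F$.

Let $C$ be a cycle of $F$ whose length $n$ is not divisible by $3$, and fix one precoloring of $C$.
The group $\mathbb Z_n\times\mathbb Z_3\times\mathbb Z_2$ acts by rotating $C$, permuting the types cyclically, and interchanging the indices $0$ and $1$.
Applying its elements to the fixed precoloring gives $6n$ \textit{options} for $C$.

An \textit{outer slot} of an option is a pair $(v,t_i)$ such that $v$ is an outer vertex of a knot of type $t$ and has color $t_i$.
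\textit{Inner slots} are defined analogously.
An option has one knot with five edges or two knots with three edges, so it has at most four outer slots and four inner slots.
The group acts regularly on the pairs consisting of a vertex of $C$ and a $2$-color.
Therefore each such pair is an outer slot of at most four options and an inner slot of four options.

Let $H$ be the graph on the options of all these cycles, in which two options for different cycles are adjacent if together they create an obstacle.
At most $2^j$ different $j$-links start at a given vertex.
So the number of $j$-links with $j\le2+h$ starting there is at most $7$, $15$, or $31$ for $h=0$, $1$, or $2$, respectively.
The path of an obstacle and the slot at one end determine the vertex and the color at the other end.
Distinguishing whether each end is outer or inner, we obtain
\[
\Delta(H)\le4\cdot4\cdot(7+15+15+31)=1088.
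\]
Each cycle has at least $6\cdot363=2178\ge2\cdot1088$ options.
By Theorem~\ref{thm:haxell}, we can choose pairwise non-adjacent options, one for each cycle.
The other components of $F$ contain no knots, so the resulting precoloring has no obstacle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}$(b)$ and $(c)$]
For $(b)$, we may assume by Lemma~\ref{lem:bridge} that $G$ is connected and bridgeless.
It has a full matching by Lemma~\ref{lem:full}, and Theorem~\ref{thm:long} applies.
For $(c)$, the edges outside the given $2$-factor form a full matching, and the hypothesis of Theorem~\ref{thm:long} holds vacuously.
\end{proof}

\begin{corollary}
\label{cor:random}
A uniformly random cubic graph on $n$ labeled vertices, with $n$ even,
admits a $(1,2^6)$-packing edge-coloring with probability tending to $1$ as $n\to\infty$.
\end{corollary}

\begin{proof}
Such a graph is Hamiltonian with probability tending to $1$~\cite{RW92},
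and its number of cycles of length at most $14$ is bounded in probability~\cite{Bol80}.
So, with probability tending to $1$, it has a Hamiltonian cycle $F$ with six consecutive vertices that lie on no cycle of length at most $14$.
If a window is needed, place it among these vertices.
As in the proof of Theorem~\ref{thm:long}, there is no obstacle, and Lemma~\ref{lem:switch} applies.
\end{proof}

\section{Further Work}
\label{sec:conc}

Conjecture~\ref{conj:main} is still open for non-bipartite graphs with short cycles,
and by Lemma~\ref{lem:bridge} it suffices to consider bridgeless ones.
The method of Section~\ref{sec:girth} needs room to separate the windows,
which may be lacking when $F$ has many short cycles of length not divisible by $3$.
We do not expect the constant $363$ to be the limit of this method.

Theorem~\ref{thm:bip} does not extend to all graphs of class~I.
The Wagner graph consists of an $8$-cycle and its four long diagonals, and the diagonals are a color class of a proper $3$-edge-coloring.
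Any two edges of the $8$-cycle are at distance at most $2$, so prescribing the diagonals as the matching forces eight $2$-colors.
(This graph is therefore also an exception to the statement with a prescribed color class and seven $2$-colors
in Section~5 of the November 2020 arXiv version of~\cite{HLL}. The $(1,2^7)$ bound itself holds by~\cite{LSS}.)
A proof of the whole conjecture must thus choose or modify the matching, at least for some graphs.

\begin{question}
Is it true that, for all but finitely many connected cubic graphs $G$ of class~I and every color class $M$ of a proper $3$-edge-coloring of $G$,
the set $E(G)\setminus M$ can be partitioned into six induced matchings of $G$?
\end{question}

Finally, our arguments do not address the conjecture of Gastineau and Togni~\cite{GT19}
that subcubic graphs of class~I admit $(1^2,2^3)$-packing edge-colorings.
Bipartite graphs and graphs of large girth are natural first cases for that problem as well.

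{\small
\begin{thebibliography}{99}

\bibitem{AHHS}
R.~Aharoni, R.~Holzman, D.~Howard, and P.~Spr\"ussel.
Cooperative colorings and independent systems of representatives.
\textit{Electron. J. Combin.} 22(2) (2015), P2.27.

\bibitem{And92}
L.~D. Andersen.
The strong chromatic index of a cubic graph is at most 10.
\textit{Discrete Math.} 108 (1992), 231--252.

\bibitem{BLV}
J.~Bensmail, A.~Lagoutte, and P.~Valicov.
Strong edge-coloring of $(3,\Delta)$-bipartite graphs.
\textit{Discrete Math.} 339 (2016), 391--398.

\bibitem{Bol80}
B.~Bollob\'as.
A probabilistic proof of an asymptotic formula for the number of labelled regular graphs.
\textit{European J. Combin.} 1 (1980), 311--316.

\bibitem{GT19}
N.~Gastineau and O.~Togni.
On $S$-packing edge-colorings of cubic graphs.
\textit{Discrete Appl. Math.} 259 (2019), 63--75.

\bibitem{Hax01}
P.~E. Haxell.
A note on vertex list colouring.
\textit{Combin. Probab. Comput.} 10 (2001), 345--347.

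\bibitem{HLL}
H.~Hocquard, D.~Lajou, and B.~Lu\v{z}ar.
Between proper and strong edge-colorings of subcubic graphs.
\textit{J. Graph Theory} 101 (2022), 686--716. Section numbers refer to arXiv:2011.02175.

\bibitem{HQT93}
P.~Hor\'ak, H.~Qing, and W.~T. Trotter.
Induced matchings in cubic graphs.
\textit{J. Graph Theory} 17 (1993), 151--160.

\bibitem{HYZ}
M.~Huang, G.~Yu, and X.~Zhou.
The strong chromatic index of $(3,\Delta)$-bipartite graphs.
\textit{Discrete Math.} 340 (2017), 1143--1149.

\bibitem{KLX}
S.-J. Kim, X.~Liu, and B.~Xu.
On $(1,2^4)$ and $(1,2^5)$-packing edge-coloring of sparse subcubic graphs.
arXiv:2608.29163.

\bibitem{LLL}
S.~Li, Y.~Li, and X.~Liu.
Packing edge-colorings of subcubic outerplanar graphs.
arXiv:2411.05720.

\bibitem{LSS}
X.~Liu, M.~Santana, and T.~Short.
Every subcubic multigraph is $(1,2^7)$-packing edge-colorable.
arXiv:2206.15046.

\bibitem{LY}
X.~Liu and G.~Yu.
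On the $(1^2,2^4)$-packing edge-coloring of subcubic graphs.
arXiv:2402.18353.

\bibitem{RW92}
R.~W. Robinson and N.~C. Wormald.
Almost all cubic graphs are Hamiltonian.
\textit{Random Structures Algorithms} 3 (1992), 117--125.

\bibitem{Sch34}
T.~Sch\"onberger.
Ein Beweis des Petersenschen Graphensatzes.
\textit{Acta Sci. Math. (Szeged)} 7 (1934), 51--57.

\end{thebibliography}
}

\end{document}
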